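\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label={\rm(\roman*)},leftmargin=2.2pc,parsep=3pt}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\overline{\Delta}}
\newcommand{\bD}{\partial\Delta}
\newcommand{\cO}{\overline{\Omega}}
\newcommand{\bO}{\partial\Omega}
\newcommand{\Hol}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\NN}{\mathcal N}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

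\begin{document}

\title[Optimal regularity of the pluricomplex Poisson kernel]
{Optimal regularity for complex geodesics and complex Monge--Amp\`ere equations with boundary singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32F45, 32W20, 32U35; Secondary 32F17, 35B65}
\keywords{Strongly linearly convex domains, complex geodesics, pluricomplex Poisson kernel, H\"older regularity}

\begin{abstract}
We determine the exact H\"older regularity of the pluricomplex Poisson kernel of a bounded strongly linearly convex domain, and of the complex geodesics from which it is built. Let the boundary be $C^{m,\alpha}$, where $m\ge2$ and $0<\alpha<1$. Away from the pole and up to the boundary, the kernel is $C^{m,\alpha}$ for each fixed pole and $C^{m-1,\alpha}$ in both variables. The geodesics with prescribed boundary value and direction, and the boundary spherical representation, are $C^{m-2,\alpha}$ in all variables. Conversely, for a domain with $C^{2,\alpha_0}$ boundary, each of these four properties forces the boundary to be $C^{m,\alpha}$. The regularity previously known, due to X.~Wang, was $C^{m-3,\alpha-\varepsilon}$ for $m\ge4$.
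\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Solutions of the homogeneous complex Monge--Amp\`ere equation are in general no better than $C^{1,1}$. On strongly linearly convex domains, however, Lempert's theory of complex geodesics \cite{L81,L84} produces distinguished solutions which are smooth off their pole when the boundary is smooth. This paper concerns the solution whose pole lies on the boundary, the pluricomplex Poisson kernel. We find exactly how much regularity this kernel and its foliation inherit from a boundary of H\"older class.

Let $\Delta\subset\C$ be the unit disc and $\mathbb B^n\subset\C^n$ the unit ball, $n\ge2$. A bounded domain $\Omega\subset\C^n$ with $C^2$ boundary is \emph{strongly linearly convex} if the real Hessian of a defining function is positive definite on each complex tangent space of $\bO$. A \emph{complex geodesic} is a holomorphic map $\varphi\colon\Delta\to\Omega$ which is isometric for the Kobayashi distances. Its dual mapping, recalled in Subsection~\ref{ss:geo}, is denoted by $\varphi^*$. Let $\nu_p$ be the outer unit normal at $p\in\bO$, and put
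\[
L_p=\{v\in\C^n:|v|=1,\ \langle v,\nu_p\rangle>0\},\qquad
S_{\bO}=\{(p,v):p\in\bO,\ v\in L_p\},
\]
where $\langle\ ,\ \rangle$ is the Hermitian product. For $(p,v)\in S_{\bO}$, the \emph{preferred} geodesic $\varphi_{p,v}$ is the one satisfying
\[
\varphi_{p,v}(1)=p,\qquad \varphi_{p,v}'(1)=\langle v,\nu_p\rangle v,\qquad
\frac{d}{d\theta}\Big|_{\theta=0}|\varphi_{p,v}^*(e^{i\theta})|=0 .
\]
In the ball, the preferred geodesics are $\eta_{q,v}(\zeta)=q+(\zeta-1)\langle v,q\rangle v$. We set
\[
\widetilde\Phi\colon S_{\bO}\times\cD\to\C^n,\qquad \widetilde\Phi(p,v,\zeta)=\varphi_{p,v}(\zeta).
\]
The \emph{boundary spherical representation} $\Psi_p\colon\cO\to\ov{\mathbb B}{}^n$ and the \emph{pluricomplex Poisson kernel} $P_\Omega$ are defined by
\[
\Psi_p\circ\varphi_{p,v}=\eta_{\nu_p,v}\quad(v\in L_p),\qquad
P_\Omega(z,p)=-\frac{1-|\Psi_p(z)|^2}{|1-\langle\Psi_p(z),\nu_p\rangle|^2}.
\]
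We consider $\Psi(z,p)=\Psi_p(z)$ and $P_\Omega$ on the set
\[
D_\Omega=\{(z,p)\in\cO\times\bO:z\ne p\}.
\]

For sufficiently smooth domains these constructions are due to Chang--Hu--Lee \cite{CHL} and Bracci--Patrizio \cite{BP}; see also \cite{BPT}. Huang and Wang \cite{H94,HW} carried them out for $C^3$ boundaries. They showed that $u=P_\Omega(\cdot,p)$ is a plurisubharmonic solution of $(dd^cu)^n=0$ which vanishes on $\bO\setminus\{p\}$ and is comparable to $-|z-p|^{-1}$ as $z\to p$ nontangentially. The definitions make sense for $C^{2,\alpha}$ boundaries as well, as we check in Section~\ref{s:A}.

Wang \cite[Theorems B, C and D]{W} proved that if $\bO$ is $C^{m,\alpha}$ with $m\ge4$, then $\widetilde\Phi$, $\Psi$ and $P_\Omega$ are $C^{m-3,\alpha-\varepsilon}$ for every $\varepsilon\in(0,\alpha)$, and $\Psi_p$ is a diffeomorphism of this class away from $p$. To our knowledge these are the best higher regularity results available. For instance, the recent paper \cite{W26} assumes a $C^{5,\alpha}$ boundary in order to have $P_\Omega(\cdot,p)\in C^2(\Omega)$.

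All H\"older conditions below are local. A map defined on a subset of a Euclidean space is called $C^{k,\alpha}$ if, near each point, it is the restriction of a $C^{k,\alpha}$ map on an open set.

\begin{thmx}\label{A}
Let $\Omega\subset\C^n$ be a bounded strongly linearly convex domain with $C^{m,\alpha}$ boundary, where $m\ge2$ and $0<\alpha<1$. Then
\[
\widetilde\Phi\in C^{m-2,\alpha}(S_{\bO}\times\cD),\qquad \Psi\in C^{m-2,\alpha}(D_\Omega).
\]
For each $p\in\bO$ and $\varepsilon\in(0,\alpha)$, the map $\Psi_p\colon\cO\setminus\{p\}\to\ov{\mathbb B}{}^n\setminus\{\nu_p\}$ is a $C^{m-1,\alpha-\varepsilon}$ diffeomorphism.
\end{thmx}

The kernel is smoother than the representation through which it is defined. With the pole fixed there is no loss at all, just as for the Laplace equation.

\begin{thmx}\label{B}
Under the assumptions of Theorem~\ref{A},
\[
P_\Omega\in C^{m-1,\alpha}(D_\Omega),\qquad\text{and}\qquad
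P_\Omega(\cdot,p)\in C^{m,\alpha}(\cO\setminus\{p\})\quad\text{for all }p\in\bO .
\]
\end{thmx}

These exponents are optimal for every individual domain.

\begin{thmx}\label{Cthm}
Let $\Omega\subset\C^n$ be a bounded strongly linearly convex domain whose boundary is $C^{2,\alpha_0}$ for some $\alpha_0\in(0,1)$. For $m\ge2$ and $0<\alpha<1$ the following are equivalent:
\begin{enumerate}
\item $\bO$ is $C^{m,\alpha}$;
\item $\widetilde\Phi\in C^{m-2,\alpha}(S_{\bO}\times\cD)$;
\item $\Psi\in C^{m-2,\alpha}(D_\Omega)$;
\item $P_\Omega\in C^{m-1,\alpha}(D_\Omega)$;
\item $P_\Omega(\cdot,p)\in C^{m,\alpha}(\cO\setminus\{p\})$ for all $p\in\bO$.
\end{enumerate}
\end{thmx}

One $\varepsilon$ remains in Theorem~\ref{A}, and it cannot be removed.

\begin{thmx}\label{Dthm}
For all $n\ge2$, $m\ge2$ and $0<\alpha<1$ there are a bounded strongly convex domain $\Omega\subset\C^n$ with $C^{m,\alpha}$ boundary and a point $p\in\bO$ such that $\Psi_p\notin C^{m-1,\alpha}(\cO\setminus\{p\})$.
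\end{thmx}

Let us describe the proofs and their sources. In \cite{W} the implicit function theorem is applied to a system that contains $\varphi''(1)$, so two derivatives are spent on the function space. We instead lift the geodesics to the conormal bundle of $\bO$, following Lempert \cite{L81} and Tumanov \cite{T01}, and parametrize the lifts by their centers. The linearized problem is treated by Globevnik's factorization \cite{G}. Its partial indices all equal one, as Coupet--Gaussier--Sukhov \cite{CGS} computed for the ball. The lifts then depend on parameters with an arbitrarily small loss, as in Tumanov's treatment of Bishop's equation \cite{T96}. Such a loss comes from the Hilbert transform with parameters, and it also occurs in the work of Chen--Feldman--Hu \cite{CFH} on K\"ahler geodesics.

The main point of Theorem~\ref{B} is that this loss does not reach the kernel. We obtain an exact formula for $dP_\Omega$. We then express increments of the highest derivatives of $P_\Omega(\cdot,p)$ through a symplectic pairing which is harmonic along the geodesics, so that the maximum principle can replace the Hilbert transform. The symplectic view of Monge--Amp\`ere foliations is that of Semmes \cite{S} and Donaldson \cite{Do}. Theorem~\ref{Cthm} rests on a linear relation between the singularities of $P_\Omega(z,\cdot)$ and those of $\bO$, which becomes elliptic when $z$ is allowed to vary. We derive it with an elementary pointwise version of Bony's paralinearization \cite{Bo}.

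Section~\ref{s:pre} contains the background and the study of lifts. Theorems \ref{A}, \ref{B}, \ref{Cthm} and \ref{Dthm} are proved, in this order, in Sections \ref{s:A}--\ref{s:D}.

\section{Preliminaries}\label{s:pre}

In Sections \ref{s:pre}--\ref{s:B}, $\Omega$ is as in Theorem~\ref{A}, $\rho$ is a $C^{m,\alpha}$ defining function, and
\[
l=m-1,\qquad r=l+\alpha>1 .
\]
We write $C^{k+\beta}$ for $C^{k,\beta}$, and $C^{r-}$ for the intersection of the classes $C^{r'}$, $r'<r$. Thus $\bO$ is $C^{r+1}$ and $\nu$ is $C^r$. For $a,b\in\C^n$ we put $a\cdot b=\sum a_jb_j$. The norm of $C^\beta(\bD)$ is $\|\cdot\|_\beta$. For nonintegral $\beta$, $\Hol^\beta$ is the space of $\C^{2n}$-valued maps in $\Hol(\Delta)\cap C^\beta(\cD)$. On this space $\|\cdot\|_\beta$ is equivalent to the norm of $C^\beta(\cD)$.

\subsection{Complex geodesics}\label{ss:geo}
We rely on the following known facts. Parts (i)--(iv) belong to Lempert's theory; see \cite{L84,KW}, and also \cite{CCS} and \cite[Subsection 2.1]{W} for the smoothness in (i). Part (v) is due to Kosi\'nski--Nikolov--\"Okten \cite[Proposition 4 and Corollary 6]{KNO} and sharpens results of Huang \cite{H94}.

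\begin{theorem}\label{known}
Let $\varphi$ denote a complex geodesic of $\Omega$.
\begin{enumerate}
\item We have $\varphi\in C^1(\cD)$ and $\varphi(\bD)\subset\bO$. There is a unique map $\varphi^*\in\Hol(\Delta)\cap C^1(\cD)$, the dual mapping, such that $\varphi'\cdot\varphi^*=1$ and $\varphi^*(\zeta)=\zeta|\varphi^*(\zeta)|\,\ov{\nu_{\varphi(\zeta)}}$ on $\bD$.
\item For $z\in\Omega$ and a unit vector $v$, there is exactly one $\varphi$ such that $\varphi(0)=z$ and $\varphi'(0)$ is a positive multiple of $v$.
\item For $z\in\Omega$, the equation $(z-\varphi(\zeta))\cdot\varphi^*(\zeta)=0$ has exactly one root $\pi_\varphi(z)\in\Delta$, and $\pi_\varphi$ is holomorphic. The complex tangent hyperplane at $p\in\bO$ meets $\cO$ only at $p$.
\item If $\varphi(0)$ stays in a compact subset of $\Omega$, then $\varphi$ and $\varphi^*$ stay bounded in $C^{1/2}(\cD)$.
\item With constants depending only on $\Omega$,
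\[
\operatorname{diam}\varphi(\Delta)\asymp\max_{\zeta\in\Delta}\operatorname{dist}(\varphi(\zeta),\bO)^{1/2}
\asymp\frac{\langle\varphi'(1),\nu_{\varphi(1)}\rangle}{|\varphi'(1)|}.
\]
\end{enumerate}
\end{theorem}

Let $\GG$ be the set of all complex geodesics, with the topology of uniform convergence. By (i) and (iv), the geodesics with $\varphi(0)$ in a given compact set form a compact subset of $\GG$, and $\varphi^*$ depends continuously on $\varphi$. By (ii), $\GG$ is therefore homeomorphic to $\Omega\times\partial\mathbb B^n$.

\begin{lemma}\label{unique}
Every $\varphi\in\GG$ is injective on $\cD$. If $\varphi,\tilde\varphi\in\GG$ agree at $1$ and at one of the points $0$, $-1$, then $\tilde\varphi=\varphi\circ g$ for some $g\in\operatorname{Aut}(\Delta)$.
\end{lemma}

\begin{proof}
Let $\xi\in\bD$, and extend $\varphi,\varphi^*$ to $C^1$ maps near $\cD$. By the implicit function theorem, for $z$ near $\varphi(\xi)$ the equation in Theorem~\ref{known}(iii) has a root
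\[
\xi+\varphi^*(\xi)\cdot(z-\varphi(\xi))+o(|z-\varphi(\xi)|).
\]
When $z\to\varphi(\xi)$ nontangentially, this root lies in $\Delta$ and so equals $\pi_\varphi(z)$. In particular $\varphi(\xi)$ determines $\xi$, which proves injectivity.

Put $g=\pi_\varphi\circ\tilde\varphi$. If $\varphi(\xi)=\tilde\varphi(\xi)$, the expansion shows that $g$ fixes $\xi$ with angular derivative $|\varphi^*(\xi)|/|\tilde\varphi^*(\xi)|$. Julia's lemma gives $g'(1)\ge1$ if $g(0)=0$, and $g'(1)g'(-1)\ge1$ if $g$ fixes $-1$. In both cases equality holds only for automorphisms. Exchanging $\varphi$ and $\tilde\varphi$ inverts these quantities, so equality holds. Finally, $(\tilde\varphi-\varphi\circ g)\cdot(\varphi^*\circ g)=0$ on $\cD$. The last statement of Theorem~\ref{known}(iii) gives $\tilde\varphi=\varphi\circ g$ on $\bD$, hence on $\cD$.
\end{proof}

\subsection{Lifts and Jacobi fields}
A \emph{lift} of $\varphi\in\GG$ is a map $f=(\varphi,\psi)$, where $\psi=c\varphi^*$ and $c>0$ is a constant. Thus $c=c(f)=\varphi'\cdot\psi$. The set $\FF$ of all lifts is a topological manifold of dimension $4n$. For $\zeta\in\bD$, the point $f(\zeta)$ lies on the $2n$-dimensional $C^r$ manifold
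\[
N_\zeta=\{(z,\zeta\mu\rho_z(z)):z\in\bO,\ \mu>0\}\subset\C^{2n}.
\]
The tangent vectors $(a,b)$ of $N_\zeta$ are given by
\[
\re(\rho_z\cdot a)=0,\qquad \bar\zeta b=\lambda\rho_z+\mu(\rho_{zz}a+\rho_{z\bar z}\bar a),\quad\lambda\in\R .
\]
For two such vectors, $\re(\bar\zeta\, b\cdot\tilde a)=\frac\mu2D^2\rho[a,\tilde a]$. Put
\[
\Lambda(\zeta)=T_{f(\zeta)}N_\zeta,\qquad \omega\big((a,b),(\tilde a,\tilde b)\big)=b\cdot\tilde a-\tilde b\cdot a .
\]
The symmetry of $D^2\rho$ and strong linear convexity give
\begin{gather}
\re(\bar\zeta\omega)=0\quad\text{on }\Lambda(\zeta)\times\Lambda(\zeta),\label{lagr}\\
\re(\bar\zeta\, b\cdot a)>0\quad\text{if }(a,b)\in\Lambda(\zeta),\ \psi(\zeta)\cdot a=0,\ a\ne0.\label{pos}
\end{gather}
If both $(a,b)$ and $i(a,b)$ lie in $\Lambda(\zeta)$, then \eqref{pos} gives $a=0$, and then $b=0$. So $\Lambda(\zeta)$ is totally real.

Near the graph of $f|_{\bD}$ there is a $C^r$ map $R(\zeta,x)\in\R^{2n}$ such that each $R(\zeta,\cdot)$ is a submersion vanishing on $N_\zeta$. Indeed, choose a continuous frame of $T\bO$ along $\varphi|_{\bD}$, approximate it by vectors smooth in $\zeta$, and project these orthogonally to $\ker d\rho(z)$. Calling the results $e_j(\zeta,z)$, take
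\[
R(\zeta,z,w)=\Big(\rho(z),\ \big(\re(\bar\zeta w\cdot e_j(\zeta,z))\big)_{1\le j\le2n-1}\Big).
\]
The symbols $D^kR$ will denote derivatives in $x=(z,w)$.

A \emph{Jacobi field} along $f$ is a map $J=(a,b)\in\Hol(\Delta)\cap C(\cD)$ with $J(\zeta)\in\Lambda(\zeta)$ on $\bD$. One example is $(0,\psi)$. Another is $J_0=(i\zeta\varphi',\,i\zeta\psi'-i\psi)$, the derivative at $\vartheta=0$ of the lifts
\begin{equation}\label{rot}
f^\vartheta(\zeta)=\big(\varphi(e^{i\vartheta}\zeta),\,e^{-i\vartheta}\psi(e^{i\vartheta}\zeta)\big).
\end{equation}
For any Jacobi field, the holomorphic function $Q_J=\psi\cdot a$ satisfies $\re(\bar\zeta Q_J)=0$ on $\bD$. Hence
\begin{equation}\label{Q}
Q_J(\zeta)=q_1(1-\zeta^2)+iq_2(1-\zeta)^2+iq_3\zeta,\qquad q_1,q_2,q_3\in\R .
\end{equation}
If $a\equiv0$, then $b=\lambda\psi$ on $\bD$ with $\lambda$ real, and $c\lambda=\varphi'\cdot b$ extends holomorphically. Thus
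\begin{equation}\label{azero}
a\equiv0\quad\Longrightarrow\quad b=\lambda\psi\ \text{ for a real constant }\lambda .
\end{equation}

\begin{proposition}\label{indices}
For each $f\in\FF$ there is $X\in\Hol(\Delta)\cap C^\alpha(\cD,\mathrm{GL}(2n,\C))$ such that $\Lambda(\zeta)=X(\zeta)\{w\in\C^{2n}:w=\zeta\bar w\}$ on $\bD$. Consequently the Jacobi fields along $f$ are exactly the maps
\begin{equation}\label{jacobi}
J(\zeta)=X(\zeta)(w+\zeta\bar w),\qquad w\in\C^{2n}.
\end{equation}
\end{proposition}

\begin{proof}
The spaces $\Lambda(\zeta)=\ker DR(\zeta,f(\zeta))$ form a trivial $C^\alpha$ bundle of maximal totally real subspaces. For such a bundle, the Birkhoff factorization in the form \cite[Lemma 5.1]{G} gives a matrix function $X$ of the stated class and integers $k_j$ such that
\[
\Lambda(\zeta)=X(\zeta)\{w:w_j=\zeta^{k_j}\bar w_j,\ 1\le j\le 2n\}.
\]
We show that all $k_j$ equal $1$. If $X_j$ are the columns of $X$, then the vectors $\zeta^{k_j/2}X_j(\zeta)$ form a real basis of $\Lambda(\zeta)$. The matrix of $\omega$ in this basis has determinant $\zeta^{\sum k_j}(\det X)^2$, and its entries lie in $i\zeta\R$ by \eqref{lagr}. Comparing winding numbers gives $\sum k_j=2n$.

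If some $k_j\ge2$, then $(\zeta+\zeta^{k_j-1})X_j$ is a nonzero Jacobi field vanishing at $0$. So it suffices to prove that $J(0)=0$ implies $J=0$. In that case $Q_J=i\tau c\zeta$ with $\tau\in\R$, by \eqref{Q}. The field $(a,b)=J-\tau J_0$ satisfies
\[
\psi\cdot a\equiv0,\qquad a(0)=0,\qquad b(0)=i\tau\psi(0).
\]
Hence $b\cdot a=(b-i\tau\psi)\cdot a$ vanishes to second order at $0$, and $\bar\zeta\, b\cdot a$ has mean zero on $\bD$. By \eqref{pos}, $a\equiv0$. Now \eqref{azero} gives $b=\lambda\psi$ with $\lambda=i\tau$ real. So $\lambda=\tau=0$ and $J=0$.
\end{proof}

\subsection{Dependence of the lifts on their centers}
Fix $f_0\in\FF$, choose $R$ near its graph, and put $A_0(\zeta)=DR(\zeta,f_0(\zeta))$. For a loop $A$ of real linear maps $\C^{2n}\to\R^{2n}$, let $L_Ag=(Ag|_{\bD},\,g(0))$.

\begin{lemma}\label{linear}
Let $M>0$, and let $\beta\in(0,\alpha]$ or $\beta\in\alpha+\mathbb N$. If $\|A\|_\beta\le M$ and $\|A-A_0\|_0$ is small enough, then
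\[
L_A\colon\Hol^\beta\to C^\beta(\bD,\R^{2n})\times\C^{2n}
\]
is invertible, with a bound for the inverse that does not depend on $A$.
\end{lemma}

\begin{proof}
Let first $\beta\le\alpha$. Given $B\in C^\beta$, choose $w_0\in C^\beta$ with $A_0Xw_0=B$, and write $g=Xw$. The equation $A_0g=B$ becomes
\[
w-\zeta\bar w=w_0-\zeta\bar w_0=:\sum_{k\in\mathbb Z}c_k\zeta^k .
\]
Since $c_{1-k}=-\bar c_k$, its holomorphic solutions are $w=w(0)+\zeta\ov{w(0)}+\sum_{k\ge1}c_k\zeta^k$, with $w(0)$ arbitrary. They lie in $\Hol^\beta$ by Privalov's theorem. So $L_{A_0}$ is invertible.

By interpolation $A$ is close to $A_0$ in $C^{\beta/2}$, so $\|g\|_0\le C\|L_Ag\|_{\beta/2}$. Moreover,
\[
\|g\|_\beta\le C\big(\|L_Ag\|_\beta+\|A-A_0\|_0\|g\|_\beta+\|A-A_0\|_\beta\|g\|_0\big).
\]
Together these give $\|g\|_\beta\le C\|L_Ag\|_\beta$. The same estimate holds along the segment from $A_0$ to $A$, so $L_A$ is onto by the continuity method.

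Finally let $A,B\in C^{k+\alpha}$ with $k\ge1$, and let $g\in\Hol^\alpha$ solve $Ag=B$. Write $g_\vartheta(\zeta)=g(e^{i\vartheta}\zeta)$, and similarly for $A$ and $B$. Then
\[
L_A(g_\vartheta-g)=\big(B_\vartheta-B-(A_\vartheta-A)g_\vartheta,\ 0\big),
\]
so $\|g_\vartheta-g\|_\alpha\le C|\vartheta|$. This bounds $g$ in $\Hol^{1+\alpha}$. Since $A\partial_\theta g=\partial_\theta B-(\partial_\theta A)g$, induction on $k$ completes the proof.
\end{proof}

For a list $I=(i_1,\dots,i_j)$ of indices of real parameters, we write $|I|=j$ and $\partial^I=\partial_{i_1}\cdots\partial_{i_j}$.

\begin{proposition}\label{param}
The map $\FF\to\C^{2n}$, $f\mapsto f(0)$, is a local homeomorphism. Its local inverses $t\mapsto f_t$ have the following properties.
\begin{enumerate}
\item For $0<\beta<\alpha$, the map $t\mapsto f_t\in\Hol^\beta$ is $C^{r-\beta}$.
\item For $0\le|I|\le l$, the norm $\|\partial^If_t\|_{r-|I|}$ is locally bounded.
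\item As functions of $(t,\zeta)$ with $\zeta\in\cD$, $f_t(\zeta)$ is $C^{r-}$ and $f_t'(\zeta)$ is $C^{r-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work in a neighborhood of $f_0$, which will be shrunk finitely many times. For two lifts $f_1,f_2$ in it, put
\[
A_{12}(\zeta)=\int_0^1DR\big(\zeta,(1-\tau)f_1(\zeta)+\tau f_2(\zeta)\big)\,d\tau .
\]
This loop is uniformly close to $A_0$, and
\begin{equation}\label{diff}
L_{A_{12}}(f_2-f_1)=\big(0,\ f_2(0)-f_1(0)\big).
\end{equation}
By Theorem~\ref{known}(iv), $A_{12}$ is bounded in $C^{\alpha/2}$. Lemma~\ref{linear} gives
\begin{equation}\label{lip}
\|f_2-f_1\|_\beta\le C|f_2(0)-f_1(0)|
\end{equation}
for $\beta=\alpha/2$. Thus $f\mapsto f(0)$ is locally injective, and it is a local homeomorphism by invariance of domain.

Taking $f_2=f_1^\vartheta$ from \eqref{rot}, we see that \eqref{lip} bounds the lifts in $C^{1+\beta}$. In particular $A_{12}$ is bounded in $C^\alpha$, so \eqref{lip} holds with $\beta=\alpha$. More generally, if the lifts are bounded in $C^{k+\alpha}$ with $1\le k<l$, then so is $A_{12}$, and \eqref{lip} holds with $\beta=k+\alpha$. Hence the lifts are bounded in $C^r$. This is (ii) for $|I|=0$.

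Now fix $\beta<\alpha$. Being continuous in $C^0$ and bounded in $C^\alpha$, the loop $A_{12}$ depends continuously on $(f_1,f_2)$ in $C^\beta$. So \eqref{diff} shows that $t\mapsto f_t\in\Hol^\beta$ is $C^1$. Suppose that this map is $C^j$ for some $1\le j\le l$, and that (ii) holds for $|I|<j$. For $|I|=j$, differentiating $R(\zeta,f_t)=0$ gives
\begin{equation}\label{faa}
DR(\zeta,f)\,\partial^If=-\sum_{k\ge2}\ \sum_{I_1,\dots,I_k}D^kR(\zeta,f)[\partial^{I_1}f,\dots,\partial^{I_k}f],
\end{equation}
where the inner sum runs over the partitions of $I$ into $k$ nonempty blocks. Write this as $A_t\partial^If_t=B_t$, so that
\[
\partial^If_t=L_{A_t}^{-1}(B_t,\partial^It).
\]
Both $A_t$ and $B_t$ are bounded in $C^{r-j}$, which gives (ii) for $|I|=j$.

If $j<l$, the first $t$-derivatives of $A_t$ and $B_t$ are continuous in $(t,\zeta)$ and bounded in $C^\alpha(\bD)$. So $A_t$ and $B_t$ are $C^1$ with values in $C^\beta$, and $t\mapsto f_t\in\Hol^\beta$ is $C^{j+1}$. If $j=l$, then $A_t$ and $B_t$ are $\alpha$-H\"older in $(t,\zeta)$. By interpolation they are $(\alpha-\beta)$-H\"older in $t$ with values in $C^\beta$, and hence so is $\partial^If_t$. This proves (i) and (ii).

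For (iii), let $g_t=\partial^If_t$ with $|I|=l-k$ and $k\ge1$. By (ii),
\begin{equation}\label{two}
\|g_t-g_{t'}\|_{k+\alpha}\le C,\qquad \|g_t-g_{t'}\|_{k-1+\alpha}\le C|t-t'| .
\end{equation}
Interpolation on $\cD$ gives $\|g_t-g_{t'}\|_{C^k(\cD)}\le C|t-t'|^\alpha$. Together with (ii), this shows that every derivative of $f_t(\zeta)$ of order $l$ which involves $\partial_\zeta$ is $\alpha$-H\"older in $(t,\zeta)$. The pure $t$-derivatives are covered by (i).
\end{proof}

We use $t=f(0)$ as local coordinates on $\FF$. The derivatives of $f_t$ in $t$ are Jacobi fields, so by \eqref{jacobi} the tangent space $T_f\FF$ is the space of all Jacobi fields along $f$. The function $c=\varphi'(0)\cdot\psi(0)$ is $C^{r-}$ on $\FF$. Differentiating $c=\varphi'\cdot\psi$ in the direction $J=(a,b)$ gives
\begin{equation}\label{dc}
dc(J)=Q_J'+\varphi'\cdot b-\psi'\cdot a
\end{equation}
on $\Delta$, and by continuity on $\cD$.

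When $f(1)$ is held fixed, $f'(1)$ is smoother than Proposition~\ref{param} suggests.

\begin{lemma}\label{division}
Let $y\mapsto t(y)$ be a $C^{r-}$ map such that $f=f_{t(y)}$ has $f(1)$ independent of $y$. Let $Y_t(\zeta)=\partial f_t(\zeta)/\partial t$ be the complex linear part of the differential in $t$. Then $Y_t(\zeta)$ is invertible for $\zeta\in\cD$, it is $C^{(r-1)-}$ in $(t,\zeta)$, and
\begin{equation}\label{div}
\partial_{y_j}f(\zeta)=(1-\zeta)\,Y_t(\zeta)\,\partial_{y_j}t,\qquad
\partial_{y_j}\big(f'(1)\big)=-Y_t(1)\,\partial_{y_j}t .
\end{equation}
In particular, $f'(1)$ is a $C^{r-}$ function of $y$.
\end{lemma}

\begin{proof}
In \eqref{jacobi} we have $w=X(0)^{-1}J(0)$. Hence $Y_t(\zeta)=X(\zeta)X(0)^{-1}$, which is invertible. Its regularity follows from Proposition~\ref{param}(iii). If $J(1)=0$, then $\bar w=-w$ and $J=(1-\zeta)Y_tJ(0)$. This is the first formula. To obtain the second, integrate the first in $y_j$, divide by $\zeta-1$, and let $\zeta\to1$.
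\end{proof}

\section{Proof of Theorem \ref{A}}\label{s:A}

By \eqref{jacobi}, the evaluation $f\mapsto f(1)$ is a $C^{r-}$ submersion $\FF\to N_1$. We identify each $\varphi\in\GG$ with its lift satisfying $|\psi(1)|=1$. Then $\GG$ is a $C^{r-}$ hypersurface of $\FF$, and $\varphi\mapsto\varphi(1)$ is a submersion $\GG\to\bO$. Its fibers
\[
\GG_p=\{f\in\FF:f(1)=(p,\bar\nu_p)\}
\]
have dimension $2n$, and $T_f\GG_p=\{J:J(1)=0\}$. Put
\[
W_f=\{J\in T_f\GG_p:Q_J\equiv0\}.
\]

\begin{lemma}\label{transv}
For $\zeta_0\in\cD\setminus\{1\}$, the map $(a,b)\mapsto a(\zeta_0)$ is a real linear isomorphism from $W_f$ onto the hyperplane $\{e\in\C^n:\psi(\zeta_0)\cdot e=0\}$. The form $dc$ vanishes on $W_f$, but not on $T_f\GG_p$.
\end{lemma}

\begin{proof}
On $T_f\GG_p$ we have $q_3=0$ in \eqref{Q}, so $\dim W_f\ge2n-2$. It is therefore enough to prove injectivity. Let $J=(a,b)\in W_f$ and $a(\zeta_0)=0$. By \eqref{jacobi}, the harmonic function
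\[
H=-\re\frac{b\cdot a}{(1-\zeta)^2}
\]
is continuous on $\cD$. On $\bD$ we have $(1-\zeta)^2=-\zeta|1-\zeta|^2$, so $H\ge0$ by \eqref{pos}. Also $H(\zeta_0)=0$.

If $\zeta_0\in\Delta$, it follows that $H\equiv0$. If $\zeta_0\in\bD$, then $b(\zeta_0)=\lambda\psi(\zeta_0)$ with $\lambda\in\R$. The Jacobi field $(a,b-\lambda\psi)$ vanishes at $\zeta_0$, so it is $O(|\zeta-\zeta_0|)$ by \eqref{jacobi}. Since $b\cdot a=(b-\lambda\psi)\cdot a$, we get $H=O(|\zeta-\zeta_0|^2)$, and Hopf's lemma again gives $H\equiv0$. Now \eqref{pos} gives $a\equiv0$. Then \eqref{azero} and $b(1)=0$ give $J=0$.

Thus $\dim W_f=2n-2$, and $J\mapsto(q_1,q_2)$ maps $T_f\GG_p$ onto $\R^2$. Evaluating \eqref{dc} at $1$ gives $dc=-2q_1$ on $T_f\GG_p$, which proves the last statement.
\end{proof}

\begin{lemma}\label{twopoint}
The map $\varphi\mapsto(\varphi(0),\varphi(1))$ is a $C^{r-}$ diffeomorphism from $\GG$ onto $\Omega\times\bO$. For every $(z,p)\in D_\Omega$ there is $\varphi\in\GG_p$ with $z\in\varphi(\cD)$, and it is unique up to reparametrization.
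\end{lemma}

\begin{proof}
If $J=(a,b)$ is tangent to $\GG$ and $a(0)=a(1)=0$, then $J(1)=0$ and $Q_J(0)=Q_J(1)=0$. So $J\in W_f$ by \eqref{Q}, and $J=0$ by Lemma~\ref{transv}. Hence the map is a local diffeomorphism. It is proper by Theorem~\ref{known}(iv) and injective by Lemma~\ref{unique}. Since $\Omega$ is pseudoconvex and $n\ge2$, $\bO$ is connected, so the map is onto.

Uniqueness in the second statement is Lemma~\ref{unique}. For existence when $z\in\bO$, take geodesics through $p$ and points $z_j\in\Omega$ tending to $z$. Their diameters are bounded below. By Theorem~\ref{known}(v) they can be parametrized so as to lie in a compact subset of $\GG_p$. Any limit passes through $z$.
\end{proof}

We denote by $\gamma_{z,p}$ the geodesic with $\gamma_{z,p}(0)=z$ and $\gamma_{z,p}(1)=p$.

Next we construct coordinates on $D_\Omega$. Let $(z_0,p_0)\in D_\Omega$. Choose $f_0\in\GG_{p_0}$ with $z_0=\varphi_0(\zeta_0)$, and reparametrize it so that $c(f_0)=\langle\varphi_0'(1),\nu_{p_0}\rangle=1$. By Lemma~\ref{transv}, the map $(\varphi(1),c)\colon\GG\to\bO\times\R$ is a submersion whose differential at $f_0$ vanishes on $W_{f_0}$. So there is a $C^{r-}$ family
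\[
f^{p,y}=(\varphi^{p,y},\psi^{p,y})\in\GG_p,\qquad c(f^{p,y})=1,\qquad f^{p_0,0}=f_0,
\]
with $p\in\bO$ near $p_0$ and $y\in\R^{2n-2}$ near $0$, whose $y$-derivatives at $(p_0,0)$ span $W_{f_0}$. Put
\begin{equation}\label{E}
E(p,y,\zeta)=(\varphi^{p,y}(\zeta),p),\qquad \zeta\in\cD .
\end{equation}
Since $\varphi_0'\cdot\psi_0=1$, Lemma~\ref{transv} shows that $dE$ is invertible at $(p_0,0,\zeta_0)$. Also, $E$ sends interior points to interior points and boundary points to boundary points. Hence $E$ is a $C^{r-}$ diffeomorphism from a neighborhood of $(p_0,0,\zeta_0)$ onto a neighborhood of $(z_0,p_0)$ in $D_\Omega$.

We turn to boundary data. For $\varphi\in\GG_p$ let
\[
V(\varphi)=\varphi'(1),\qquad
\kappa(\varphi)=\frac d{d\theta}\Big|_{\theta=0}\log|\varphi^*(e^{i\theta})|=\re\langle i\psi'(1),\psi(1)\rangle .
\]
The pair $\mathcal J=(V,\kappa)$ takes values in the convex $2n$-dimensional manifold
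\[
\mathcal E_p=\{V\in\C^n:\langle V,\nu_p\rangle>0\}\times\R .
\]
Let $\sigma\in\operatorname{Aut}(\Delta)$ fix $1$. Put $\xi=\sigma^{-1}(0)$ and $(1+\xi)/(1-\xi)=s_1+is_2$. We have $(\varphi\circ\sigma)^*=(\varphi^*\circ\sigma)/\sigma'$, and $|\sigma'(\zeta)|=(1-|\xi|^2)/|\zeta-\xi|^2$ on $\bD$. Therefore
\begin{equation}\label{action}
V(\varphi\circ\sigma)=s_1V(\varphi),\qquad \kappa(\varphi\circ\sigma)=s_1\kappa(\varphi)-s_2 .
\end{equation}

\begin{lemma}\label{jet}
For each $p$, the map $\mathcal J\colon\GG_p\to\mathcal E_p$ is a $C^{r-}$ diffeomorphism. The map $(z,p)\mapsto\mathcal J(\gamma_{z,p})$ is $C^{r-1}$, and its differential in $z$ is continuous in $(z,p)$.
\end{lemma}

\begin{proof}
The regularity statements for $\mathcal J$ follow from Proposition~\ref{param}(iii) and Lemma~\ref{division}. Differentiating $\psi=\zeta|\psi|\,\ov{\nu\circ\varphi}$ along $\bD$ gives
\[
i\psi'(1)=(i+\kappa)\bar\nu_p+d\bar\nu_p(iV).
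\]
So on $\GG_p$ the vector $f'(1)$ is an affine function of $\mathcal J$. By \eqref{div}, $f\mapsto f'(1)$ is an immersion of $\GG_p$. Hence $\mathcal J$ is a local diffeomorphism.

We check that it is proper. Suppose $\mathcal J(\varphi_j)$ stays in a compact subset of $\mathcal E_p$. By Theorem~\ref{known}(v), there are automorphisms $\sigma_j$ fixing $1$ such that $\varphi_j\circ\sigma_j$ stays in a compact subset of $\GG_p$. By \eqref{action}, the $\sigma_j$ stay in a compact set, and therefore so do the $\varphi_j$. Thus $\mathcal J$ is a covering map. It is bijective, because $\GG_p\cong\Omega$ is connected and $\mathcal E_p$ is convex.
\end{proof}

In particular, $\varphi_{p,v}=\mathcal J^{-1}(\langle v,\nu_p\rangle v,0)$ exists and is unique. By \eqref{action}, each $\varphi\in\GG_p$ has exactly one preferred reparametrization $\varphi\circ\sigma=\varphi_{p,v}$. It is given by
\begin{equation}\label{reparam}
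v=\frac V{|V|},\qquad s_1+is_2=\frac{\langle V,\nu_p\rangle}{|V|^2}(1+i\kappa).
\end{equation}
By Lemmas \ref{unique} and \ref{twopoint}, the map $(v,\zeta)\mapsto\varphi_{p,v}(\zeta)$ is thus a bijection from $L_p\times(\cD\setminus\{1\})$ onto $\cO\setminus\{p\}$. For the ball it is a smooth diffeomorphism, depending smoothly on the pole. So $\Psi_p$ is well defined and bijective, and
\begin{equation}\label{Psi}
\Psi_p(\varphi(\zeta))=\eta_{\nu_p,v}(\sigma^{-1}(\zeta)),\qquad\varphi\in\GG_p .
\end{equation}
Formula \eqref{reparam} defines a diffeomorphism $(V,\kappa)\mapsto(v,\xi)$ from $\mathcal E_p$ onto $L_p\times\Delta$. Taking $\zeta=0$ in \eqref{Psi}, we obtain
\begin{equation}\label{PsiJ}
\Psi_p(z)=\Gamma_{\nu_p}\big(\mathcal J(\gamma_{z,p})\big),\qquad z\in\Omega,
\end{equation}
where $\Gamma_{\nu_p}\colon\mathcal E_p\to\mathbb B^n$ is a smooth diffeomorphism depending smoothly on $\nu_p$.

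\begin{remark}\label{inverse}
Let $\beta>0$ be nonintegral, and let $T(x,p)$ be a $C^\beta$ map whose differential in $x$ exists, is invertible, and is continuous in $(x,p)$. Then the local inverses of $(x,p)\mapsto(T(x,p),p)$ have the same properties. For $\beta>1$ this is the inverse function theorem. For $\beta<1$ it follows from the implicit function theorem with a continuous parameter and the local estimate
\[
|x-x'|\le C|T(x,p)-T(x',p)|\le C|T(x,p)-T(x',p')|+C|p-p'|^\beta .
\]
\end{remark}

\begin{proof}[Proof of Theorem~\ref{A}]
Trivialize the sets $\mathcal E_p$ locally by a $C^r$ unitary frame whose first vector is $\nu_p$. By Lemma~\ref{jet} and Remark~\ref{inverse}, the map $(p,v)\mapsto\varphi_{p,v}\in\GG$ is $C^{r-1}$. For fixed $p$ it is $C^{r-}$. Composing with the $C^{r-}$ map $(t,\zeta)\mapsto f_t(\zeta)$, we find that $\widetilde\Phi$ is $C^{r-1}$, and that $\Psi_p^{-1}$ is $C^{r-}$ away from $\nu_p$.

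By \eqref{reparam} and \eqref{Psi}, $\Psi\circ E$ is a smooth function of $\nu_p$, $\mathcal J(\varphi^{p,y})$ and $\zeta$. So it is $C^{r-1}$, and it is $C^{r-}$ for fixed $p$. Since $E$ is a $C^{r-}$ diffeomorphism preserving $p$, the same holds for $\Psi$.
\end{proof}

\section{Proof of Theorem \ref{B}}\label{s:B}

Put $P_\Delta(\zeta)=\re\frac{1+\zeta}{1-\zeta}$. For every $\varphi\in\GG_p$,
\begin{equation}\label{Pgeo}
P_\Omega(\varphi(\zeta),p)=-|\varphi^*(1)|\,P_\Delta(\zeta).
\end{equation}
For $\varphi=\varphi_{p,v}$ this follows by substituting $\eta_{\nu_p,v}$ in the definition of $P_\Omega$, because $|\varphi^*(1)|=\langle v,\nu_p\rangle^{-2}$. The general case follows from the identity $P_\Delta\circ\sigma=P_\Delta/\sigma'(1)$ for automorphisms $\sigma$ fixing $1$.

We work in the coordinates \eqref{E}. There $\psi=\varphi^*$ and $|\psi(1)|=1$, so $P_\Omega\circ E=-P_\Delta(\zeta)$. In particular $P_\Omega$ is $C^{r-}$.

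\medskip
\noindent\textbf{Step 1:} \emph{The differential of $P_\Omega$.}
We claim that at the point $(z,p)=E(p,y,\zeta)$, with $(\varphi,\psi)=f^{p,y}$,
\begin{equation}\label{dP}
dP_\Omega=-2\re\frac{\psi(\zeta)\cdot dz-\zeta\,\bar\nu_p\cdot dp}{(1-\zeta)^2}
+P_\Delta(\zeta)\re\big(\varphi'(1)\cdot d\bar\nu_p-\psi'(1)\cdot dp\big).
\end{equation}
We pull back both sides by $E$. If only $\zeta$ varies, then $dp=0$ and $\psi\cdot dz=d\zeta$, so both sides equal $-dP_\Delta$.

If $(p,y)$ varies and $\zeta$ is fixed, the left side vanishes. Let $J=(a,b)$ be the corresponding Jacobi field, so that $dz=a(\zeta)$, $dp=a(1)$ and $d\bar\nu_p=b(1)$. By \eqref{Q}, the first term on the right is
\[
-2\re\frac{Q_J(\zeta)-\zeta Q_J(1)}{(1-\zeta)^2}=-2q_1P_\Delta(\zeta).
\]
Since $dc(J)=0$, formula \eqref{dc} at $1$ shows that the second term is $-P_\Delta(\zeta)\re Q_J'(1)=2q_1P_\Delta(\zeta)$. This proves \eqref{dP}.

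By Proposition~\ref{param}(iii), all coefficients in \eqref{dP} are $C^{r-1}$ functions of $(p,y,\zeta)$, hence of $(z,p)$. Therefore $P_\Omega\in C^r(D_\Omega)$, which is the first assertion.

\medskip
Now fix $p=p_0$, and write $u=P_\Omega(\cdot,p)$ and $f_y=(\varphi_y,\psi_y)=f^{p,y}$. By \eqref{dP},
\begin{equation}\label{du}
du(\varphi_y(\zeta))[e]=-2\re\frac{\psi_y(\zeta)\cdot e}{(1-\zeta)^2},\qquad e\in\C^n .
\end{equation}
Thus $du$ is $C^{r-}$ and has no zeros. In particular $u\in C^m$. It remains to prove that $D^mu(\varphi_y(\zeta))$ is $\alpha$-H\"older in $(y,\zeta)$ near $(0,\zeta_0)$.

By \eqref{du} and the chain rule, this tensor is a smooth function of $\zeta$ and of the derivatives of $f_y(\zeta)$ of order at most $l$. By Proposition~\ref{param}(ii), it is $\alpha$-H\"older in $\zeta$, uniformly in $y$. To treat the variable $y$, fix $y_0,y_1$ near $0$. Put $h=|y_1-y_0|$, and write $\delta g=g|_{y=y_1}-g|_{y=y_0}$. We must show that the symmetric $m$-linear form
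\[
S=\delta\big(D^mu(\varphi_y(\zeta))\big)
\]
is $O(h^\alpha)$, uniformly for $\zeta$ near $\zeta_0$. From now on $\partial_j$ and $\partial^I$ refer to $y$.

\medskip
\noindent\textbf{Step 2:} \emph{A harmonic function.}
For $I=(i_1,\dots,i_l)$ and an index $j$, define on the whole disc
\[
H(\zeta)=-2\re\frac{\omega\big(\delta\partial^If(\zeta),\ \partial_jf_{y_0}(\zeta)\big)}{(1-\zeta)^2}.
\]
We claim that
\begin{equation}\label{H}
|H|\le Ch^\alpha\quad\text{on }\cD .
\end{equation}
By Lemma~\ref{division}, for $1\le|I'|\le l$ the quotient $\partial^{I'}f_y/(1-\zeta)$ is continuous in $(y,\zeta)$, including at $\zeta=1$. For $|I'|<l$ it is Lipschitz in $y$, uniformly in $\zeta$. In particular, $H$ is harmonic on $\Delta$ and continuous on $\cD$.

Let $\zeta\in\bD\setminus\{1\}$, and apply $\delta$ to the identity \eqref{faa} for the family $f_y$. Each $D^kR(\zeta,f_y)$, $1\le k\le l$, is $\alpha$-H\"older in $y$. Each argument $\partial^{I_i}f$ on the right side is $1-\zeta$ times a bounded function that is Lipschitz in $y$. On the left side, $\partial^If=O(|1-\zeta|)$. We conclude that
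\[
\big|DR(\zeta,f_{y_0})\,\delta\partial^If\big|\le Ch^\alpha|1-\zeta| .
\]
So $\delta\partial^If(\zeta)$ lies within $Ch^\alpha|1-\zeta|$ of the tangent space of $N_\zeta$ at $f_{y_0}(\zeta)$. The vector $\partial_jf_{y_0}(\zeta)$ belongs to this space and is $O(|1-\zeta|)$. By \eqref{lagr},
\[
|H(\zeta)|=\frac{2\,\big|\re\big(\bar\zeta\,\omega(\delta\partial^If,\partial_jf_{y_0})\big)\big|}{|1-\zeta|^2}\le Ch^\alpha .
\]
The maximum principle gives \eqref{H}.

\medskip
\noindent\textbf{Step 3:} \emph{Directions transversal to the geodesics.}
Let $\zeta$ be near $\zeta_0$. Apply $\delta\partial^I$ to \eqref{du}, keeping $e$ fixed. The result is
\begin{equation}\label{incr}
-2\re\frac{\delta\partial^I\psi\cdot e}{(1-\zeta)^2}
=D^2u(\varphi_{y_0})[\delta\partial^I\varphi,e]
+S[\partial_{i_1}\varphi_{y_1},\dots,\partial_{i_l}\varphi_{y_1},e]+O(h|e|).
\end{equation}
For $l=1$ this holds with no error term. For $l\ge2$ it holds because every factor produced by the chain rule, other than $\partial^I\varphi$ and $D^mu\circ\varphi$, is Lipschitz in $y$.

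Take $e=\partial_j\varphi_{y_0}(\zeta)$. Differentiating \eqref{du} once in $y_j$ and using the symmetry of $D^2u$, we get
\[
D^2u(\varphi_{y_0})[\delta\partial^I\varphi,\partial_j\varphi_{y_0}]
=-2\re\frac{\partial_j\psi_{y_0}\cdot\delta\partial^I\varphi}{(1-\zeta)^2}.
\]
So \eqref{incr} and \eqref{H} yield
\begin{equation}\label{Stransv}
S[\partial_{i_1}\varphi_{y_1},\dots,\partial_{i_l}\varphi_{y_1},\partial_j\varphi_{y_0}]=H(\zeta)+O(h)=O(h^\alpha).
\end{equation}

\medskip
\noindent\textbf{Step 4:} \emph{Directions along the geodesics.}
For $\lambda\in\{1,i\}$, define a vector field $T$ near $z_0$ by $T(\varphi_y(\zeta))=\lambda\varphi_y'(\zeta)$. It is $C^{r-1}$ by Proposition~\ref{param}(iii). Differentiating \eqref{du} in $\zeta$ shows in the same way that $D^2u[T,\cdot\,]$ is $C^{r-1}$, that is, $C^{m-2,\alpha}$.

Differentiate $D^2u[T,\cdot\,]$ a further $m-2$ times in $z$. The terms in which a derivative falls on $T$ involve only $D^ku$ with $k<m$, so they are $C^\alpha$. Hence $D^mu[T,\cdot,\dots,\cdot\,]$ is $C^\alpha$. Since $T$ is $C^\alpha$ too, we obtain
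\begin{equation}\label{Sleaf}
S[\lambda\varphi'_{y_k}(\zeta),\cdot,\dots,\cdot\,]=O(h^\alpha),\qquad k=0,1 .
\end{equation}

The vectors $\varphi_y'$, $i\varphi_y'$, $\partial_1\varphi_y,\dots,\partial_{2n-2}\varphi_y$ form a real basis of $\C^n$, with uniform bounds near $(0,\zeta_0)$. Use the basis at $y_1$ in the first $l$ arguments of $S$, and the basis at $y_0$ in the last one. By \eqref{Stransv}, \eqref{Sleaf} and the symmetry of $S$, all resulting components are $O(h^\alpha)$. Thus $S=O(h^\alpha)$, and Theorem~\ref{B} is proved.\qed

\section{Proof of Theorem \ref{Cthm}}\label{s:C}

The theorem will follow by iterating the next result.

\begin{proposition}\label{gain}
Let $\Omega$ be a bounded strongly linearly convex domain with $C^{r+1}$ boundary, where $r>1$. Let $0<\varepsilon<\min\{1,r-1\}$, and assume that $r$ and $r+\varepsilon$ are not integers. Suppose that one of the following holds:
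\begin{enumerate}[label={\rm(\alph*)}]
\item $P_\Omega(z,\cdot)\in C^{r+\varepsilon}(\bO)$ for every $z\in\Omega$;
\item $\Psi(z,\cdot)\in C^{r-1+\varepsilon}(\bO)$ for every $z\in\Omega$.
\end{enumerate}
Then $\bO$ is $C^{r+1+\varepsilon}$.
\end{proposition}

We first set up a calculus modulo $C^{r+\varepsilon}$ on $\R^d$, $d=2n-1$. The Euclidean product of $\R^d$ is written $\langle\ ,\ \rangle_\R$. Let $x_0$ be a base point varying near $0$. We consider functions $U$ which may depend on $x_0$, and which are defined and bounded on a ball of fixed radius about $x_0$. All bounds are understood to be uniform in $x_0$.

Extend $U$ by zero. For $h>0$, let $[U]$ be the Fourier transform of $x\mapsto U(x_0+hx)$, regarded as a distribution in $\xi\in\R^d\setminus\{0\}$:
\[
[U](\chi)=\int_{\R^d}U(x_0+hx)\,\hat\chi(x)\,dx,\qquad \chi\in C_c^\infty(\R^d\setminus\{0\}).
\]
The function $\hat\chi$ decreases rapidly, and all its moments vanish. In particular, a bounded change of $U$ outside a fixed ball about $x_0$ changes $[U]$ by $O(h^\infty)$.

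Fix $\xi_0\ne0$. For a family $\Theta$ of distributions depending on $(x_0,h)$, we write $\Theta\equiv0$ if there is a neighborhood $B$ of $\xi_0$ such that
\[
\Theta(\chi)=O(h^{r+\varepsilon})\quad\text{as }h\to0,
\]
uniformly for $x_0$ in a fixed neighborhood of $0$ and for $\chi$ in bounded subsets of $C_c^\infty(B)$. This relation is preserved under multiplication by smooth functions of $\xi$ whose derivatives are bounded uniformly in $x_0$. For a map $X$ with real components $X_k$, the expression $dU(x_0)[X]$ means $\sum_k\partial_kU(x_0)[X_k]$.

\begin{lemma}\label{calculus}
The following rules hold.
\begin{enumerate}
\item If $U\in C^{r+\varepsilon}$, or if $U=O(|x-x_0|^{r+\varepsilon})$, then $[U]\equiv0$.
\item If $U\in C^1$ and $\tau\in\R^d$, then $h[\partial_\tau U]=i\langle\xi,\tau\rangle_\R[U]+O(h^\infty)$. In particular, suppose that $\tau=\tau(x_0)$ is continuous, $\langle\xi_0,\tau(0)\rangle_\R\ne0$ and $\partial_\tau U\in C^{r-1+\varepsilon}$. Then $[U]\equiv0$.
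\item If $S$ is smooth and $X\in C^{r-}$, then $[S\circ X]\equiv dS(X(x_0))[X]$.
\item If $U,X\in C^{r-}$, $X(x_0)=x_0$ and $dX(x_0)=\mathrm{Id}$, then
\[
[U\circ X]\equiv[U]+dU(x_0)[X].
\]
\item If $U$ is continuous and independent of $x_0$, and $[U]\equiv0$ for every $\xi_0\ne0$, then $U$ is $C^{r+\varepsilon}$ near $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Taylor's formula and the vanishing of the moments. The identity in (ii) is an integration by parts. If $\partial_\tau U\in C^{r-1+\varepsilon}$, then $[\partial_\tau U]=O(h^{r-1+\varepsilon})$ as in (i), and we may divide by $\langle\xi,\tau\rangle_\R$ near $\xi_0$.

Choose a nonintegral $r'\in(1,r)$ with $r'+\min\{1,r'-1\}\ge r+\varepsilon$. For (iii), write $X=T+e$, where $T$ is the Taylor polynomial at $x_0$ of degree $\lfloor r'\rfloor$. Then $e=O(|x-x_0|^{r'})$ and
\[
S\circ X=S\circ T+dS(X(x_0))\,e+O(|x-x_0|^{r'+1}).
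\]
Now (i) gives (iii). For (iv), decompose $U=T+e$ in the same way. We have $|de(x)|\le C|x-x_0|^{r'-1}$ and $|X(x)-x|\le C|x-x_0|^{\min\{2,r'\}}$. Hence $e\circ X-e=O(|x-x_0|^{r+\varepsilon})$, and $[e\circ X]\equiv[e]\equiv[U]$. By (iii), $[T\circ X]\equiv dU(x_0)[X]$.

For (v), take a dyadic partition of unity $\sum_j\chi(2^{-j}\xi)=1$, with $\chi$ supported in an annulus. Put $U_j=\chi(2^{-j}D)U$. For $h=2^{-j}$, the number $[U](\xi^I\chi)$ is a constant multiple of $h^{|I|}\partial^IU_j(x_0)$. Covering the annulus by finitely many of the neighborhoods $B$, we obtain
\[
|\partial^IU_j|\le C_I\,2^{j(|I|-r-\varepsilon)},\qquad j\ge0,
\]
on a fixed ball about $0$. Since $r+\varepsilon$ is not an integer, $\sum_{j\ge0}U_j$ is $C^{r+\varepsilon}$ on this ball. It differs from $U$ by a smooth function.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{gain}]
Fix $p_*\in\bO$, and identify $T_{p_*}\bO\subset\C^n$ isometrically with $\R^d$. Near $p_*$, parametrize $\bO$ by
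\[
\mathbf p(x)=p_*+x+w(x)\nu_{p_*},\qquad w\in C^{r+1},\quad w(0)=0,\quad\nabla w(0)=0 .
\]
We regard functions on $\bO$ as functions of $x$. By Lemma~\ref{calculus}(v), it suffices to prove $[\nabla w]\equiv0$ for each $\xi_0\ne0$.

By Lemma~\ref{jet}, the vectors $i\gamma_{z,p_*}'(1)$, $z\in\Omega$, fill an open half-space of $T_{p_*}\bO$. So we can fix $z$ such that $\tau_*=i\gamma_{z,p_*}'(1)$ satisfies $\langle\xi_0,\tau_*\rangle_\R\ne0$. As $w$ is real, the assertions for $\xi_0$ and $-\xi_0$ are equivalent. We may therefore assume
\begin{equation}\label{sign}
\langle\xi_0,\tau_*\rangle_\R>0 .
\end{equation}
For $p\in\bO$ put
\[
(V(p),\kappa(p))=\mathcal J(\gamma_{z,p}),\qquad \lambda(p)=-P_\Omega(z,p),\qquad \NN(p)=\lambda(p)\nu_p .
\]
By \eqref{Pgeo}, $\gamma_{z,p}^*(1)=\ov{\NN(p)}$. By Theorem~\ref{B}, $\lambda$ and $\NN$ are $C^r$.

\medskip
\noindent\textbf{Step 1:} \emph{An identity for $d\NN$.}
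Vary $p$ in a direction $e\in T_p\bO$ in the family of lifts $(\gamma_{z,p},\gamma^*_{z,p})$, on which $c=1$. The resulting Jacobi field $J=(a,b)$ has $a(0)=0$, $a(1)=e$ and $b(1)=d\ov\NN(e)$. So $Q_J=iq_3\zeta$, and $Q_J'(1)=Q_J(1)=\gamma_{z,p}^*(1)\cdot e$. Evaluating \eqref{dc} at $1$ and conjugating, we find
\begin{equation}\label{reeb}
\ov{V(p)}\cdot d\NN_p(e)=\ov{\ell(p)}\cdot\bar e,\qquad\text{where }\ \ell(p)=(\gamma_{z,p}^*)'(1)-\gamma^*_{z,p}(1).
\end{equation}

\medskip
\noindent\textbf{Step 2:} \emph{Use of holomorphy.}
For $y$ in the hyperplane $\xi_0^\perp\subset\R^d$, put
\[
K(y,\theta)=\mathbf p^{-1}\big(\gamma_{z,\mathbf p(y)}(e^{i\theta})\big).
\]
By \eqref{sign}, $K$ is a $C^{r-}$ diffeomorphism near $(0,0)$. Let $M$ be the first order Taylor polynomial of $K^{-1}$ at $x_0$, and let $X=K\circ M$. Then $X(x_0)=x_0$ and $dX(x_0)=\mathrm{Id}$. Under the affine substitution $(y,\theta)=M(x)$, the field $\partial_\theta$ becomes a constant field $\partial_\tau$. Here $\tau=\tau(x_0)$ is continuous and $\tau(0)=\tau_*$. With this substitution, put
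\[
F(x)=\gamma_{z,\mathbf p(y)}(e^{i\theta}),\qquad G(x)=e^{-i\theta}\gamma^*_{z,\mathbf p(y)}(e^{i\theta}).
\]
Since $\gamma_{z,F(x)}(\zeta)=\gamma_{z,\mathbf p(y)}(e^{i\theta}\zeta)$, we have near $x_0$
\begin{equation}\label{FG}
F=\mathbf p\circ X,\quad \bar G=\NN\circ X,\quad
\partial_\tau F=iV\circ X,\quad \partial_\tau(\lambda\circ X)=(\lambda\kappa)\circ X .
\end{equation}

The functions $\bar F$ and $\bar G$ are defined for all $\theta$, and their Fourier series in $\theta$ contain only the terms $e^{ik\theta}$ with $k\le1$. After a cutoff in $y$ alone, the Fourier transforms of $\bar F(x_0+h\,\cdot)$ and $\bar G(x_0+h\,\cdot)$ are therefore supported in $\{\langle\xi,\tau\rangle_\R\le h\}$. By \eqref{sign}, for small $x_0$ and $h$ this set misses a fixed neighborhood of $\xi_0$. So $[\bar F]\equiv0$ and $[\bar G]\equiv0$. As $\mathbf p\in C^{r+1}$, parts (i) and (iv) of Lemma~\ref{calculus} give
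\[
d\bar{\mathbf p}(x_0)[X]\equiv0,\qquad [\NN]+d\NN(x_0)[X]\equiv0 .
\]
By \eqref{reeb}, $\ov{V(x_0)}\cdot\partial_k\NN(x_0)=\ov{\ell(x_0)}\cdot\partial_k\bar{\mathbf p}(x_0)$ for each $k$. We can thus eliminate $[X]$, and obtain
\begin{equation}\label{key}
\ov{V(x_0)}\cdot[\NN]\equiv0 .
\end{equation}

\medskip
\noindent\textbf{Step 3:} \emph{Use of the hypothesis.}
We claim that $[\lambda]\equiv0$. In case (a) this is Lemma~\ref{calculus}(i). In case (b), $V$ and $\kappa$ are $C^{r-1+\varepsilon}$ by \eqref{PsiJ}. Then \eqref{FG} and Lemma~\ref{calculus}(ii) give $[F]\equiv0$ and $[\lambda\circ X]\equiv0$. The map $X$ is an affine function of $F$ and $\bar F$, so $[X]\equiv0$. The claim now follows from Lemma~\ref{calculus}(iv).

We have $\NN=\lambda\,S(\nabla w)$, where $S(g)=(\nu_{p_*}-g)/\sqrt{1+|g|^2}$. By Lemma~\ref{calculus}(ii), $[\partial_kw]\equiv\xi_k\Theta$ with $\Theta=ih^{-1}[w]$. So the claim and Lemma~\ref{calculus}(iii) turn \eqref{key} into
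\[
\Sigma(x_0,\xi)\,\Theta\equiv0,\qquad
\Sigma(x_0,\xi)=\lambda(x_0)\,\ov{V(x_0)}\cdot\big(dS(\nabla w(x_0))\,\xi\big).
\]
The symbol $\Sigma$ is real linear in $\xi$ and continuous in $x_0$. Moreover,
\[
\Sigma(0,\xi_0)=-\lambda(p_*)\langle\xi_0,V(p_*)\rangle\ne0,
\]
because $\re\langle\xi_0,iV(p_*)\rangle>0$ by \eqref{sign}. Dividing by $\Sigma$ near $(0,\xi_0)$ gives $\Theta\equiv0$, and hence $[\nabla w]\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Cthm}]
By Theorems \ref{A} and \ref{B}, (i) implies the other conditions. The function $P_\Omega(\cdot,p)$ vanishes on $\bO\setminus\{p\}$, and its differential is nonzero there by \eqref{du}. So (v), used for two different poles, implies (i) by the implicit function theorem.

Assume one of (ii), (iii), (iv). We may suppose that $m+\alpha>2+\alpha_0$. Choose nonintegers
\[
1+\alpha_0=r_0<r_1<\dots<r_k=m-1+\alpha,\qquad r_{j+1}-r_j<\alpha_0 .
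\]
We show by induction that $\bO$ is $C^{r_j+1}$. Suppose this holds for some $j<k$, and put $r=r_j$ and $\varepsilon=r_{j+1}-r_j$. Condition (iv) gives hypothesis (a) of Proposition~\ref{gain}, and (iii) gives hypothesis (b).

If (ii) holds, then $(w,p)\mapsto\Psi_p^{-1}(w)$ is $C^{r-1+\varepsilon}$ on $\mathbb B^n\times\bO$, being the composition of $\widetilde\Phi$ with a $C^r$ map. By \eqref{PsiJ} and Lemma~\ref{jet}, its differential in $w$ is invertible and jointly continuous. Remark~\ref{inverse} then gives (b). In every case Proposition~\ref{gain} completes the induction step.
\end{proof}

\section{Proof of Theorem \ref{Dthm}}\label{s:D}

Let $l=m-1$ and $r=l+\alpha$ as before. Write $y_1=\im z_1$, and put
\[
g(z)=|z_2|^{r+1}\frac{y_1}{\sqrt{y_1^2+|z_2|^2}},
\]
with $g=0$ on $\{z_2=0\}$. For $z_2\ne0$ we have $|D^kg|\le C_k|z_2|^{r+1-k}$ for all $k$. Hence $g$ is $C^{r+1}$, and its derivatives of order at most $m$ vanish on $\{z_2=0\}$. For small $\epsilon>0$, the domain
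\[
\Omega=\{z:|z|<2,\ \rho(z)<0\},\qquad \rho=|z|^2-1+\epsilon g,
\]
is strongly convex and has $C^{m,\alpha}$ boundary. Its outer normal at $\zeta e_1$, $|\zeta|=1$, is $\zeta e_1$, where $e_1=(1,0,\dots,0)$. So $|z_1|<1$ on $\Omega$, and $\zeta\mapsto\zeta e_1$ is a complex geodesic with constant dual mapping $e_1$. It is the preferred geodesic for $p=v=e_1$.

Take $p=e_1$ and $v(h)=(\sqrt{1-h^2},h,0,\dots,0)$. Let $(\varphi_h,\psi_h)\in\GG_p$ be the lift of $\varphi_{p,v(h)}$. By Lemma~\ref{jet} and Proposition~\ref{param}, it is $C^{r-}$ in $(h,\zeta)$. Denote the second components of $\varphi_h$ and $\psi_h$ by $A_h$ and $B_h$, so that $A_0=B_0=0$. On $\bD$ we have $\psi_h=\zeta\mu_h\,\rho_z\circ\varphi_h$, where $\mu_h>0$ is $C^{r-}$ and $\mu_0=1$. The second component of this equation reads
\begin{equation}\label{second}
\bar\zeta B_h/\mu_h-\bar A_h=\epsilon\,g_{z_2}\circ\varphi_h=O(|h|^r).
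\end{equation}
Let dots denote $h$-derivatives at $0$. Then \eqref{second} gives $\bar\zeta\dot B=\ov{\dot A}$, so $\dot A$ is a polynomial of degree at most one. We have $\dot A(1)=0$, and $\dot A'(1)=1$ by \eqref{div}. Thus $A_h/h\to\zeta-1$ uniformly. It follows that, as $h\downarrow0$,
\[
\epsilon h^{-r}g_{z_2}(\varphi_h(\zeta))\longrightarrow
G(\zeta):=\epsilon\,\frac{r+1}2\,|\zeta-1|^{r-1}(\bar\zeta-1)\operatorname{sgn}(\im\zeta)
\]
boundedly on $\bD\setminus\{\pm1\}$, and hence in $L^2(\bD)$.

Subtract from $A_h$ and $B_h$ their Taylor polynomials of degree $l$ in $h$, and call the remainders $\widetilde A_h$ and $\widetilde B_h$. They are holomorphic in $\zeta$ and uniformly $o(h^l)$. Since $B_0=0$ and $\mu_0=1$, the left side of \eqref{second} equals
\[
\bar\zeta\widetilde B_h-\ov{\widetilde A_h}+O(h^{l+1})
\]
plus a polynomial in $h$ of degree at most $l$. This polynomial is $o(h^l)$ by \eqref{second}, so it vanishes. As $l+1>r$, we obtain
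\begin{equation}\label{limit}
h^{-r}\big(\bar\zeta\widetilde B_h-\ov{\widetilde A_h}\big)\longrightarrow G\quad\text{in }L^2(\bD).
\end{equation}
Let $\Pi$ be the orthogonal projection of $L^2(\bD)$ onto the closed span of the $\zeta^k$, $k\le-2$. It annihilates $\bar\zeta\widetilde B_h$, so \eqref{limit} gives $-h^{-r}\Pi\ov{\widetilde A_h}\to\Pi G$ in $L^2$.

Suppose now that $\Psi_p$ is $C^r$ near $-e_1$. Since it is a $C^1$ diffeomorphism, $\Psi_p^{-1}$ is $C^r$ near $\Psi_p(-e_1)=-e_1$. From $\varphi_h=\Psi_p^{-1}\circ\eta_{e_1,v(h)}$ we get $|\widetilde A_h|\le Ch^r$ on a fixed arc about $-1$. The function $\ov{\widetilde A_h}-\Pi\ov{\widetilde A_h}$ is then $O(h^r)$ in $L^2$ of this arc. It lies in the span of $1$ and $\bar\zeta$, so it is $O(h^r)$ uniformly. Consequently $h^{-r}\Pi\ov{\widetilde A_h}$ is uniformly bounded on the arc, and $\Pi G$ is essentially bounded there.

But $G$ is smooth up to $-1$ from each side and has a nonzero jump at $-1$. Its conjugate function, and therefore $\Pi G$, has a logarithmic singularity at that point. This contradiction proves Theorem~\ref{Dthm}.\qed

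\begin{thebibliography}{99}

\bibitem{Bo} J.-M. Bony, \emph{Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{14} (1981), 209--246.

\bibitem{BP} F. Bracci and G. Patrizio, \emph{Monge--Amp\`ere foliations with singularities at the boundary of strongly convex domains}, Math. Ann. \textbf{332} (2005), 499--522.

\bibitem{BPT} F. Bracci, G. Patrizio and S. Trapani, \emph{The pluricomplex Poisson kernel for strongly convex domains}, Trans. Amer. Math. Soc. \textbf{361} (2009), 979--1005.

\bibitem{CHL} C.-H. Chang, M.-C. Hu and H.-P. Lee, \emph{Extremal analytic discs with prescribed boundary data}, Trans. Amer. Math. Soc. \textbf{310} (1988), 355--369.

\bibitem{CFH} X. Chen, M. Feldman and J. Hu, \emph{Geodesic convexity of small neighborhood in the space of K\"ahler potentials}, J. Funct. Anal. \textbf{279} (2020), 108603.

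\bibitem{CCS} E. M. Chirka, B. Coupet and A. B. Sukhov, \emph{On boundary regularity of analytic discs}, Michigan Math. J. \textbf{46} (1999), 271--279.

\bibitem{CGS} B. Coupet, H. Gaussier and A. Sukhov, \emph{Riemann maps in almost complex manifolds}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{2} (2003), 761--785.

\bibitem{Do} S. K. Donaldson, \emph{Holomorphic discs and the complex Monge--Amp\`ere equation}, J. Symplectic Geom. \textbf{1} (2002), 171--196.

\bibitem{G} J. Globevnik, \emph{Perturbation by analytic discs along maximal real submanifolds of $\C^N$}, Math. Z. \textbf{217} (1994), 287--316.

\bibitem{H94} X. Huang, \emph{A non-degeneracy property of extremal mappings and iterates of holomorphic self-mappings}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{21} (1994), 399--419.

\bibitem{HW} X. Huang and X. Wang, \emph{Complex geodesics and complex Monge--Amp\`ere equations with boundary singularity}, Math. Ann. \textbf{382} (2022), 1825--1864.

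\bibitem{KNO} \L. Kosi\'nski, N. Nikolov and A. Y. \"Okten, \emph{Precise estimates of invariant distances on strongly pseudoconvex domains}, arXiv:2308.09143.

\bibitem{KW} \L. Kosi\'nski and T. Warszawski, \emph{Lempert theorem for strongly linearly convex domains}, Ann. Polon. Math. \textbf{107} (2013), 167--216.

\bibitem{L81} L. Lempert, \emph{La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule}, Bull. Soc. Math. France \textbf{109} (1981), 427--474.

\bibitem{L84} L. Lempert, \emph{Intrinsic distances and holomorphic retracts}, Complex Analysis and Applications '81 (Varna, 1981), Bulgar. Acad. Sci., Sofia, 1984, 341--364.

\bibitem{S} S. Semmes, \emph{Complex Monge--Amp\`ere and symplectic manifolds}, Amer. J. Math. \textbf{114} (1992), 495--550.

\bibitem{T96} A. Tumanov, \emph{On the propagation of extendibility of CR functions}, Complex Analysis and Geometry (Trento, 1993), Lecture Notes in Pure and Appl. Math. \textbf{173}, Dekker, New York, 1996, 479--498.

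\bibitem{T01} A. Tumanov, \emph{Extremal discs and the regularity of CR mappings in higher codimension}, Amer. J. Math. \textbf{123} (2001), 445--473.

\bibitem{W} X. Wang, \emph{Complex geodesics and complex Monge--Amp\`ere equations with boundary singularity II}, arXiv:2104.11988.

\bibitem{W26} X. Wang, \emph{On the pluricomplex Poisson kernel and the associated complex Monge--Amp\`ere equation}, arXiv:2609.15572.

\end{thebibliography}

\end{document}
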